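\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

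\title[Persistence with subexponential bounds]{Persistence of arithmetic hyperbolicity with subexponential bounds for integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javanpeykar and Levin proved that, on a smooth hyperbolically embedded variety, finiteness of integral points passes from number rings to all finitely generated domains of characteristic zero. For affine varieties we remove the smoothness and the hyperbolic embedding, and we make the conclusion uniform. If poles are allowed along $s$ prime divisors of a finitely generated normal domain, then there are at most $e^{o(s)}$ integral points, whichever divisors are chosen. We also prove persistence for affine fibrations over hyperbolically embedded varieties, and we show that no uniform bound holds for quasi-affine surfaces. The proofs use two theorems from recent preprints: Vojta's conjecture (OpenAI) and the existence of free rational curves on klt Fano varieties (Xu).
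\end{abstract}

\maketitle

\section{Introduction}

The equation $u+v=1$ has only finitely many solutions in the $S$-units of a number field, and this fact has been refined in two directions. Lang \cite{Lang} replaced the ring of $S$-integers by any finitely generated domain of characteristic zero. Evertse \cite{Evertse} bounded the number of solutions by an exponential function of $\#S$ and the degree of the field, regardless of which primes belong to $S$. We show that both refinements hold for every affine variety with finitely many integral points, and that the bound is in fact subexponential in $\#S$.

We use the terminology of \cite{JL}. Let $k$ be an algebraically closed field of characteristic zero. A variety $X$ is \emph{arithmetically hyperbolic over $k$} if it has a model $\cX$ over a finitely generated subring $A\subset k$ such that $\cX(A')$ is finite whenever $A\subset A'\subset k$ and $A'$ is finitely generated. It is \emph{absolutely arithmetically hyperbolic} if the same is true over each algebraically closed extension of $k$. The guiding problem is the following \cite{vBJK,JL}.

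\begin{conjecture}[Persistence Conjecture]\label{conj}
A variety which is arithmetically hyperbolic over $k$ is absolutely arithmetically hyperbolic.
\end{conjecture}

The main theorem of Javanpeykar and Levin \cite[Theorem~1.4]{JL} proves this for the complement of a divisor in a smooth projective variety, provided that the complement is hyperbolically embedded. Other known cases include varieties with a quasi-finite map to a semi-abelian variety \cite{vBJK} or with a quasi-finite period map \cite{JLitt}.

Very recently, OpenAI \cite[Theorem~A]{OpenAI} proved Vojta's conjecture over number fields; a proof has also been announced by Alp\"oge and a collaborator. Under a general type hypothesis, \cite[Theorem~C]{OpenAI} gives finiteness over finitely generated fields, and we claim no novelty for implications of that kind. Conjecture \ref{conj}, however, has no general type hypothesis. Moreover, the height bound obtained by applying Vojta's inequality to $X$ depends on the sizes of the primes in $S$, so it gives no bound in terms of $\#S$.

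Let $B$ be a finitely generated normal domain of characteristic zero with fraction field $F$. Given a finite set $S$ of height one primes of $B$ and a finite extension $F'/F$, put
\[
B_{F',S}=\{a\in F' : a \text{ is integral over } B_{\mathfrak p} \text{ for every height one prime } \mathfrak p\notin S\}.
\]
For a closed subscheme $X\subset \Aff^N_F$, let $X(B_{F',S})$ be the set of points with coordinates in this ring. An affine variety is \emph{groupless} if, over an algebraic closure, it receives no non-constant morphism from $\Gm$.

\begin{theorem}[Main Result, I]\label{thm:I}
Let $X\subset\Aff^N_k$ be an affine variety. The following are equivalent.
\begin{enumerate}
\item $X$ is arithmetically hyperbolic over $k$.
\item $X$ is groupless.
\item $X$ is absolutely arithmetically hyperbolic.
\item Let $B$ be any finitely generated normal subring of an extension of $k$ such that $X\subset \Aff^N$ is defined over its fraction field $F$. For all $r\geq 1$ and $\epsilon>0$ there is a constant $C=C(X,B,r,\epsilon)$ such that
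\[
\#X(B_{F',S})\leq C\,e^{\epsilon\,\#S}
\]
for every $S$ and every $F'$ with $[F':F]\leq r$.
\end{enumerate}
\end{theorem}

As far as we know, (4) is new already for the unit equation over $\QQ$. In that case there are arbitrarily large sets of $s$ primes with at least $\exp(s^{2-\sqrt2-\epsilon})$ solutions \cite{KS}, so a polynomial bound is impossible.

Since a Brody hyperbolic affine variety is groupless, Theorem \ref{thm:I} gives Lang's conjecture that hyperbolically embeddable affine varieties are absolutely arithmetically hyperbolic \cite[Conjecture~1.3]{JL}. It also applies to every groupless symmetric power of a smooth affine curve, without the lower bound on the number of punctures in \cite[Theorem~1.11]{JL}.

Our second result allows varieties that are not affine. For $X=W$ it is the theorem of Javanpeykar and Levin.

\begin{theorem}[Main Result, II]\label{thm:II}
Let $W$ be the complement of a divisor in a smooth projective variety over $k$, hyperbolically embedded in the sense of \cite{JL}. Let $\pi:X\to W$ be a morphism of varieties whose fibres over all scheme points of $W$ are affine. Then Conjecture \ref{conj} holds for $X$.
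\end{theorem}

The uniform bound can fail for an open subset of an affine variety. The example also shows that Brody hyperbolicity does not suffice in the logarithmic Urata theorem \cite[Theorem~1.7]{JL}.

\begin{theorem}[Main Result, III]\label{thm:III}
There is an open subscheme $\cX\subset\Aff^2_{\ZZ}$ with the following properties.
\begin{enumerate}
\item $\cX_{\CC}$ is Brody hyperbolic and absolutely arithmetically hyperbolic.
\item Some pointed smooth curve has infinitely many pointed maps to $(\cX_{\CC},0)$.
\item For a suitable $B$, the number $\#\cX(B_{F,S})$ is unbounded as $S$ ranges over sets of at most six primes.
\end{enumerate}
\end{theorem}

We prove the bound in Theorem \ref{thm:I} for all subvarieties $Z\subset X$ of bounded degree at once, by induction on $\dim Z$. There are three steps. First, the normalization of $Z$ can be recovered from its log canonical model. A point which is integral on $X$ is then integral in coordinates depending only on the moduli of $Z$, wherever these moduli have good reduction (Proposition \ref{prop:family}). Second, Vojta's inequality on fibre powers shows that the height of most points is a small fraction of the total size of the primes involved (Proposition \ref{prop:height}). Third, at the cost of a factor $e^{\epsilon\#S}$, one can arrange that each of these primes occurs in a fixed proportion of the denominators (Lemma \ref{lem:spread}). The last two statements force many points onto a smaller subvariety.

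The use of fibre powers to obtain uniformity is due to Caporaso, Harris and Mazur \cite{CHM}. It was applied to integral points by Abramovich \cite{Abr} and by Ascher, DeVleming and Turchet \cite{ADT}, and to heights by Ih \cite{Ih}. Our first step is in the spirit of Abramovich's stably integral points.

Theorems \ref{thm:I} and \ref{thm:II} depend on two preprints, whose proofs we have not checked. The statements we take from them are Theorems \ref{thm:xu} and \ref{thm:vojta}. Theorem \ref{thm:III} and Section \ref{sec:pointed} are independent of both. We do not prove Conjecture \ref{conj} in general; for instance, our method says nothing about a Calabi--Yau threefold without rational curves, should one exist. Nor do we obtain a bound of the form $\exp(s^\alpha)$ with $\alpha<1$.

\begin{con}
Varieties are separated schemes of finite type over a field of characteristic zero. By spreading out and specializing, the absence of non-constant maps from $\Gm$ is preserved by extensions of algebraically closed fields. A \emph{log resolution} of an integral affine variety $Z$ is a smooth projective $Y$ with a simple normal crossings divisor $D$ and a proper birational morphism $Y\setminus D\to Z$. We say that $Z$ is \emph{of log general type} if $K_Y+D$ is big. Heights are absolute and logarithmic. For a finite place $v$ of a number field $K$, we put $\ell_v=(\log \mathrm{N}v)/[K:\QQ]$.
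\end{con}

\section{Pointed curves on affine varieties}\label{sec:pointed}

The following rescaling lemma takes the place of the compactness supplied by a hyperbolic embedding. Vectors carry the maximum norm.

\begin{lemma}\label{lem:disc}
Let $X\subset\Aff^N_F$ be groupless, and let $\KK\supset F$ be a complete discretely valued field whose valuation is trivial on $F$. Let $f=\sum_i b_iw^i$ be a point of $X(\KK((w)))$.
\begin{enumerate}
\item If $f$ has no pole, the $b_i$ are bounded, and $|b_0|\leq1$, then $|b_i|\leq 1$ for all $i$.
\item If $b_i\to0$ and $|f(1)|\leq 1$, then $f$ has no pole.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that some $|b_i|>1$. As the $b_i$ are bounded, there is a $\lambda$ in a finite extension of $\KK$ with $|\lambda|<1$ and $\max_{i\geq1}|b_i\lambda^i|=1$. The coefficients of $f(\lambda w)$ are integral and tend to zero. Its reduction is a non-constant map $\Aff^1\to X$ over the residue field, which is impossible.

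(2) Re-expanding at $w=1$ preserves the maximum of the absolute values of the coefficients, since a non-zero Laurent polynomial over the residue field has a non-zero expansion at $1$. By (1), all $|b_i|\leq1$. If $f$ has a pole, choose $\lambda$ with $\max_{i<0}|b_i\lambda^i|=1$. Then $|\lambda|\leq1$, and $f(\lambda w)$ reduces to a Laurent polynomial with a pole at $0$. This is a non-constant map $\Gm\to X$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $X$ be a groupless affine variety over $k$, and let $C$ be a smooth connected curve. Every family of pointed maps $(C,c)\to(X,x)$ parametrized by a connected reduced variety $T$ is constant.
\end{corollary}
\begin{proof}
We may assume that $T$ and $C$ are smooth affine curves. The Taylor coefficients at $c$ lie in a finite-dimensional subspace of $\OO(T)^N$. By Lemma \ref{lem:disc}(1) they are integral at every place of $k(T)$, so they are constant.
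\end{proof}

This already gives a quantitative form of the logarithmic Urata theorem for affine varieties, with no smoothness assumption. It will not be needed later.

\begin{proposition}
Let $X$ be a complex affine variety which is hyperbolically embedded in a projective variety $\overline X$. There is a constant $a$ such that a smooth connected curve $C$ with $\chi:=-\chi_{\mathrm{top}}(C)>0$ has at most $a^{\chi}$ maps $(C,c)\to(X,x)$, for all $c$ and $x$.
\end{proposition}
\begin{proof}
Maps $C\to X$ are uniformly Lipschitz from the Poincar\'e metric to the Fubini--Study metric of $\overline X$ \cite[\S3.3]{Kob}. By Gauss--Bonnet they have degree $O(\chi)$. A fixed power of the ideal of $\overline X\setminus X$ clears the poles of the affine coordinates, so the polar divisors also have degree $O(\chi)$. As $C$ has at most $\chi+2$ punctures, there are $e^{O(\chi)}$ possible polar divisors. The pointed maps with poles bounded by a given divisor are cut out by equations of bounded degree in an affine space of dimension $O(\chi)$. They form a finite set by Corollary \ref{cor:rigid}, and B\'ezout's theorem bounds its size by $e^{O(\chi)}$.
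\end{proof}

\section{Log canonical models of groupless affine varieties}

The goal of this section is Proposition \ref{prop:recover}, which recovers a normal groupless affine variety from its log canonical model. We first need to know that this model exists.

\begin{theorem}[Xu {\cite[Theorem~1.1]{Xu}}]\label{thm:xu}
The smooth locus of a klt Fano variety of positive dimension in characteristic zero contains a non-constant free rational curve.
\end{theorem}

The first half of the next proof is a standard use of the ascending chain condition (compare \cite{Gongyo}). The second half is a form of logarithmic bend-and-break (compare \cite{KM,KY}).

\begin{lemma}\label{lem:gt}
A groupless integral affine variety $Z$ of positive dimension over $k$ is of log general type.
\end{lemma}
\begin{proof}
Let $(Y,D)$ be a log resolution which dominates the projective closure of $Z$. The divisor $D$ is big, since it supports the pull-back of the hyperplane at infinity. Suppose that $K_Y+D$ is not big. Then $K_Y+(1-1/i)D$ is not pseudo-effective for any $i\geq1$. By \cite[Corollary~1.3.3]{BCHM}, a minimal model program for this klt pair ends with a Mori fibre space $Y_i\to T_i$. Let $D_i$ be the transform of $D$.

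For large $i$ the pair $(Y_i,D_i)$ is log canonical, by the ACC for log canonical thresholds \cite[Theorem~1.1]{HMX}. If $K_{Y_i}+D_i$ is ample over $T_i$, then $K_{Y_i}+t_iD_i$ is numerically trivial on a general fibre for some $t_i\in(1-1/i,1)$. By the ACC for numerically trivial pairs \cite[Theorem~1.5]{HMX}, this happens for only finitely many $i$. Fix $i$ such that $-(K_{Y_i}+D_i)$ is nef over $T_i$.

A general fibre of $Y_i\to T_i$ is a klt Fano variety. Outside a subset of codimension at least two, it lies in the locus where $Y_i\dashrightarrow Y$ is an open immersion. A free curve can be moved off such a subset \cite[II.3.7]{KolRC}. Theorem \ref{thm:xu} thus gives a non-constant map $g:\PP^1\to Y$ such that $y=g(1)$ is a general point and
\[
-\deg g^*K_Y\geq \deg g^*D=:s .
\]
Here $s>0$ because $Z$ is affine.

The space of maps $(\PP^1,1)\to(Y,y)$ has a component of dimension at least $s$ through $g$. Pulling back $D$ maps this component to $\Sym^s\PP^1$. The fibres are finite by Corollary \ref{cor:rigid}, so the map is dominant. Over a finitely generated extension of $k$, we therefore obtain a rational map $f:\PP^1\dashrightarrow Z$ with $f(1)\in Z(k)$ whose $s$ poles are algebraically independent.

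Move one pole to $0$ by an affine transformation fixing $1$. The others remain algebraically independent, so some discrete valuation, trivial on $k$, gives all of them absolute value greater than $1$. The Laurent expansion of $f$ at $0$ now contradicts Lemma \ref{lem:disc}(2).
\end{proof}

\begin{proposition}\label{prop:recover}
Let $Z$ be as in Lemma \ref{lem:gt}, with normalization $Z^\nu$. A log resolution of $Z$ has a log canonical model $(Y^c,D^c)$, and
\[
\OO(Z^\nu)=\OO(Y^c\setminus D^c).
\]
\end{proposition}
\begin{proof}
Take $(Y,D)$ as above. Let $H$ be the pull-back of the hyperplane at infinity, whose support is $D$, and let $H'$ be the pull-back of a general hyperplane. For small rational $\theta>0$, the divisor $\Delta=D-\theta H+\theta H'$ is a klt boundary with $\Delta\sim_\QQ D$. Hence $(Y^c,D^c)$ exists by \cite{BCHM}. After blowing up, we may assume that $Y\to Y^c$ is a morphism.

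Every prime divisor of $Y^c\setminus D^c$ comes from one of $Y\setminus D$, so $\OO(Z^\nu)\subset\OO(Y^c\setminus D^c)$. For the opposite inclusion, it suffices to show that the transform $E\subset Y$ of a prime divisor of $Z^\nu$ is never exceptional over $Y^c$.

Suppose that it is, so that in particular $\dim E>0$. For small $\theta'>0$ the pair $(Y,\Delta+\theta'E)$ is klt. Over $Y^c$, its log canonical divisor is equivalent to an effective exceptional divisor containing $E$. By \cite{BCHM} and the negativity lemma, a minimal model program over $Y^c$ contracts the transform $E_1$ of $E$ at some step $Y_1\to Y_2$. The contracted curves cover $E_1$. They are negative on $E_1$ and on $K_{Y_1}+D_1+\theta'E_1$, hence on $K_{Y_1}+D_1+E_1$.

Let $E_1^\nu$ be the normalization of $E_1$, and let $G$ be the reduced preimage of $D_1$ in it. Adjunction gives
\[
(K_{Y_1}+D_1+E_1)|_{E_1^\nu}=K_{E_1^\nu}+\Diff(D_1),\qquad \Diff(D_1)\geq G;
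\]
the inequality follows from the connectedness lemma, applied in codimension two (see \cite[\S4.1]{KolSing}). So no positive multiple of $K_{E_1^\nu}+G$ has a non-zero section.

On the other hand, the coordinates of $Z$ are regular on $Y_1\setminus D_1$ by normality. They define a generically finite morphism from $E_1^\nu\setminus G$ to a subvariety of $Z$. This subvariety is of log general type by Lemma \ref{lem:gt}, and its logarithmic pluricanonical forms pull back to non-zero sections of multiples of $K_{E_1^\nu}+G$. This is a contradiction.
\end{proof}

\section{Integral points in families of subvarieties}

We use the following consequence of the moduli theory of stable pairs; see \cite[Chapters~4 and~8]{KolFam} and \cite[\S6 and Theorem~7.1]{KP}.

\begin{theorem}[Koll\'ar, Kov\'acs--Patakfalvi]\label{thm:ksba}
Let $(Y^c,D^c)$ be a projective log canonical pair over an algebraically closed field $\Omega$ of characteristic zero, with $D^c$ reduced and $K_{Y^c}+D^c$ ample. There are a smooth projective integral $\QQ$-scheme $\overline Q$, with function field contained in $\Omega$, and a stable family $(\cY^c,\cD^c)\to\overline Q$ of maximal variation whose generic fibre becomes $(Y^c,D^c)$ over $\Omega$.

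For any such family, the fibre powers over $\overline Q$ are log canonical pairs. If $\Lambda=K_{\cY^c/\overline Q}+\cD^c$, then $\sum_i\mathrm{pr}_i^*\Lambda$ is big on the $m_0$-fold fibre power for some $m_0\geq1$.
\end{theorem}

Let $F$ be a finitely generated field and let $X\subset\Aff^N_F$ be groupless, with coordinates $x$. Let $P$ be an integral $F$-variety, and let $\cZ\subset X\times_F P$ be a closed subscheme with geometrically integral fibres of dimension $n\geq1$ over $P$.

Apply Theorem \ref{thm:ksba} to the log canonical model of the geometric generic fibre $Z$. By Proposition \ref{prop:recover}, $Z^\nu$ is defined over the function field of $\overline Q$. Now replace $\overline Q$ by a smooth alteration, replace $P$ by a finite cover of a dense open subset, and spread out. We obtain the following data, which are fixed for the rest of the section.
\begin{itemize}
\item A dense affine open $Q\subset\overline Q$, embedded as a closed subscheme of an affine space with coordinates $q$, and a dominant morphism of $\QQ$-schemes $P\to Q$.
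\item A closed subscheme $\cV\subset Q\times\Aff^M$, with coordinates $(q,y)$, flat over $Q$ with geometrically integral fibres $V_q$.
\item A finite morphism $\psi:\cV\times_QP\to\cZ$ over $P$, which is an isomorphism over the complement of a closed subset with fibres of dimension less than $n$.
\item A smooth projective $\cY\to Q$ with a relative simple normal crossings divisor $\cD$, and a proper birational morphism from $\cU=\cY\setminus\cD$ to $\cV$.
\item A birational morphism $\rho:\cY\to\cY^c|_Q$ such that $K_{\cY/Q}+\cD-\rho^*\Lambda$ is effective.
\end{itemize}

The point of the next statement is that the coordinates of $P$ do not appear in it.

\begin{proposition}\label{prop:family}
As functions on $\cV\times_QP$, the coordinates $y$ are integral over the ring $F[q,\psi^*x]$.
\end{proposition}
\begin{proof}
Otherwise the function field of $\cV\times_QP$ has a discrete valuation, trivial on $F$, with $|q|\leq1$, $|\psi^*x|\leq1$ and $|y|>1$. Let $\KK$ be the completion, with valuation ring $\OO$ and uniformizer $\varpi$. Then $q\in Q(\OO)$, and we base change along this point.

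The point $y$ lifts to $\cU(\KK)$ and extends to a section of $\cY_\OO$. As $|y|>1$, the closed point of this section lies on $\cD$. The completed local ring there has the form $\OO[[z_1,\ldots,z_n]]$, with $\cD$ given by $z_1\cdots z_j=0$ for some $j\geq1$. The section is $z=(a_1,\ldots,a_n)$, where all $|a_i|<1$ and $a_1\cdots a_j\neq0$.

The morphism $\cU_\KK\to X_\KK$ induced by $\psi$ is proper, and its coordinates lie in $\OO[[z]][1/(\varpi z_1\cdots z_j)]$. Substitute $z=(a_1w,a_2,\ldots,a_n)$. The result is a point $f\in X(\KK((w)))$ whose coefficients tend to zero, with $|f(1)|=|\psi^*x|\leq1$. At $w=0$ the arc meets $\cD$, so $f$ has a pole by the valuative criterion of properness. This contradicts Lemma \ref{lem:disc}(2).
\end{proof}

Our Diophantine input is the truncated inequality conjectured in \cite{Vojta}.

\begin{theorem}[OpenAI {\cite[Theorem~A]{OpenAI}}]\label{thm:vojta}
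Let $Y$ be a smooth projective variety over a number field, $D$ a simple normal crossings divisor and $H$ an ample divisor. For all $r\geq1$ and $\theta>0$ there is a proper closed subset of $Y$ outside of which all algebraic points $\xi$ of degree at most $r$ satisfy
\[
h_{K_Y+D}(\xi)\leq N^{(1)}(D,\xi)+d(\xi)+\theta h_H(\xi)+O(1).
\]
Here $d(\xi)$ is the logarithmic root discriminant of the residue field of $\xi$, and $N^{(1)}(D,\xi)$ is the sum of $\ell_v$ over the finite places of this field at which $\xi$ meets $D$ in a fixed model.
\end{theorem}

For a point $(q,y)$ of $\cV$ over a number field $K$, let $h(q,y)$ be the height of $(1:q:y)$. Let $I(y)$ be the set of finite places of $K$ at which $q$ is integral and $y$ is not. We write $\cV^m$ for the $m$-fold fibre power over $Q$.

\begin{proposition}\label{prop:height}
For all $r\geq1$ and $\delta>0$ there are an integer $m$, a constant $C_0$ and a proper closed subset $E\subset\cV^m$ with the following property. If $[K:\QQ]\leq r$ and $(q,y_1,\ldots,y_m)\in(\cV^m\setminus E)(K)$, then
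\begin{equation}\label{eq:height}
\min_i h(q,y_i)\leq\delta\sum_{v\in I(y_1)\cup\cdots\cup I(y_m)}\ell_v+C_0.
\end{equation}
\end{proposition}
\begin{proof}
A field of degree at most $r$ has at most $2^r$ subfields. Among $2^rm$ points $(q,y_i)$, there are thus $m$ which generate the same subfield $K_0$. At the cost of replacing $m$ by $2^rm$, and $E$ by the union of its preimages under all projections, we may assume that $\QQ(q,y_i)=K_0$ for all $i$.

Let $m$ be a multiple of $m_0$ and put $\Theta=\sum_i h(q,y_i)$. The inequalities below hold on a dense open subset of $\cV^m$. This subset and the bounded terms depend on $m$, but the constants $\gamma$ and $c$ do not. Applying the bigness in Theorem \ref{thm:ksba} to each block of $m_0$ indices, we find a $\gamma>0$ with
\[
3\gamma\,\Theta\leq\sum_i h_\Lambda(q,y_i)+O(1).
\]

Let $(Y_m,D_m)$ be a simple normal crossings compactification of $\cU^m$ which dominates the $m$-fold fibre power of $\cY^c$. Omitting pull-backs, the divisor
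\[
K_{Y_m}+D_m-K_{\overline Q}-\sum_i\mathrm{pr}_i^*\Lambda
\]
is effective. Indeed, it is effective on $\cU^m$ by the choice of $\rho$, and its coefficients along $D_m$ are log discrepancies of a log canonical pair. If $\xi\in Y_m$ is the point corresponding to our tuple, it follows that
\begin{equation}\label{eq:lower}
3\gamma\,\Theta\leq h_{K_{Y_m}+D_m}(\xi)+c\,h(q)+O(1).
\end{equation}

We now bound the terms of Theorem \ref{thm:vojta} on $Y_m$. The coordinates $(q,y_1,\ldots,y_m)$ define a birational map, so we can choose $\theta$ with $\theta h_H(\xi)\leq\gamma\Theta+O(1)$. As $\cU^m$ is proper over $\cV^m$, at all but finitely many primes the point $\xi$ meets $D_m$ only if one of these coordinates is not integral. Thus
\[
N^{(1)}(D_m,\xi)\leq h(q)+r\sigma+O(1),
\]
where $\sigma$ is the sum in \eqref{eq:height} and the factor $r$ accounts for ramification in $K/K_0$. Finally, each $(q,y_i)$ generates $K_0$, so $d(\xi)\leq 2r\min_ih(q,y_i)+O(1)$ by \cite[Theorem~2]{Sil}.

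Since $h(q)\leq\min_ih(q,y_i)\leq\Theta/m$, these estimates and \eqref{eq:lower} give
\[
2\gamma\,\Theta\leq r\sigma+\frac{c+1+2r}{m}\,\Theta+O(1).
\]
For large $m$ we obtain $\gamma m\min_ih(q,y_i)\leq r\sigma+O(1)$. It remains to take $m\geq r/(\gamma\delta)$.
\end{proof}

\section{Counting integral points}

The following lemma uses a maximization familiar from work on sunflowers (compare \cite{ALWZ}).

\begin{lemma}\label{lem:spread}
Let $\mathcal I$ be a finite set with a non-negative measure $\mu$. Let $\Sigma$ be a finite set, with a subset $I(y)\subset\mathcal I$ for each $y\in\Sigma$. Let $\alpha>0$ and $\eta=(1-e^{-\alpha})/2$. There are subsets $J\subset\mathcal I$ and $\Sigma'\subset\Sigma$ such that $\#\Sigma'\geq\eta e^{-\alpha\#\mathcal I}\#\Sigma$ and every $y\in\Sigma'$ satisfies
\[
I(y)\subset J,\qquad \mu(I(y))\geq\eta\,\mu(J).
\]
\end{lemma}
\begin{proof}
Put $\Sigma_J=\{y:I(y)\subset J\}$, and choose $J$ to maximize $e^{-\alpha\#J}\#\Sigma_J$. Comparison with $\mathcal I$ gives $\#\Sigma_J\geq e^{-\alpha\#\mathcal I}\#\Sigma$. Comparison with $J\setminus\{j\}$ shows that each $j\in J$ lies in $I(y)$ for a proportion at least $2\eta$ of the $y\in\Sigma_J$. Hence the mean of $\mu(I(y))$ over $\Sigma_J$ is at least $2\eta\mu(J)$. As $\mu(I(y))\leq\mu(J)$, a proportion at least $\eta$ of these $y$ satisfy $\mu(I(y))\geq\eta\mu(J)$.
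\end{proof}

\begin{theorem}\label{thm:count}
Let $B$ be a finitely generated normal domain of characteristic zero with fraction field $F$, and let $X\subset\Aff^N_F$ be groupless. Let $P$ be an $F$-variety and $\cZ\subset X\times_FP$ a closed subscheme. For all $r\geq1$ and $\epsilon>0$ there is a constant $C$ such that
\[
\#\cZ_p(B_{F',S})\leq Ce^{\epsilon\#S}
\]
for all $S$, all $F'$ with $[F':F]\leq r$, and all $p\in P(F')$.
\end{theorem}
\begin{proof}
We use induction on the maximal fibre dimension $n$ and, for fixed $n$, on $\dim P$. If $n=0$, the fibres have bounded cardinality. Let $n\geq1$.

\emph{Step 1: reductions.} By induction we may shrink $P$, and we may ignore the points on a closed subset of $\cZ$ with fibres of dimension less than $n$. We may treat irreducible components separately. We may also replace $P$ by a finite cover, after increasing $r$. Thus we may assume that the data of the previous section are given, and it suffices to count the points which lift along $\psi$.

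Replacing $B$ by $B[1/b]$ enlarges the set to be counted and does not increase $\#S$. So we may assume that the integral equations of Proposition \ref{prop:family} have coefficients in $B[q,\psi^*x]$. By Noether normalization we may further assume that $B$ is finite over a polynomial ring $R=\ZZ[1/n_0][T_1,\ldots,T_u]$, where possibly $u=0$. Put
\[
r'=r\,[F:\mathrm{Frac}\,R],\qquad \alpha=\frac{\epsilon}{2r},\qquad \eta=\frac{1-e^{-\alpha}}2 .
\]
Let $m$, $C_0$ and $E$ be given by Proposition \ref{prop:height} for $r'$ and $\delta=\eta/2$. Choose a polynomial $G$ which vanishes on $E$ but not on $\cV^m$. After shrinking $P$, it does not vanish identically on $V_q^m$ for any $q$ in the image of $P$. From now on, implied constants depend only on the choices made so far.

Fix $S$, $F'$ and $p$, and let $q\in Q(F')$ be the image of $p$. Let $\Sigma\subset V_q(F')$ be any finite set which $\psi$ maps into $X(B_{F',S})$. We must bound $\#\Sigma$. Let $B'$ be the normalization of $B$ in $F'$, and let $S'$ be the set of primes of $B'$ above $S$, so that $\#S'\leq r\#S$. The integral equations show that, for $y\in\Sigma$,
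\begin{equation}\label{eq:poles}
\text{every height one prime of $B'$ at which $q$ is regular and $y$ is not belongs to $S'$.}
\end{equation}

Call $y$ \emph{constant} if all coordinates of $(q,y)$ are algebraic over $\QQ$. We treat the constant and the non-constant points separately. In each case we will find a subset $\Sigma''\subset\Sigma$ with
\begin{equation}\label{eq:goal}
\#\Sigma\ll e^{\epsilon\#S/2}(\#\Sigma''+1),\qquad \{q\}\times(\Sigma'')^m\subset E.
\end{equation}
Let $K$ be the algebraic closure of $\QQ$ in $F'$. Its degree is at most $r'$.

\emph{Step 2: constant points.} Suppose that all points of $\Sigma$ are constant, hence defined over $K$. The ring $B'$ is finite over $\OO_K[1/n_0][T_1,\ldots,T_u]$, so each finite place $v\nmid n_0$ of $K$ lies below a height one prime of $B'$. By \eqref{eq:poles}, the set $\mathcal I=\bigcup_y I(y)$ has at most $r\#S+O(1)$ elements.

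Apply Lemma \ref{lem:spread} with $\mu(v)=\ell_v$. Every $y\in\Sigma'$ satisfies $h(q,y)\geq\mu(I(y))\geq\eta\mu(J)$. For a tuple from $\Sigma'$ which is not in $E$, inequality \eqref{eq:height} gives
\[
\min_ih(q,y_i)\leq\tfrac\eta2\,\mu(J)+C_0\leq\tfrac12\min_ih(q,y_i)+C_0 .
\]
Let $\Sigma''$ consist of the $y\in\Sigma'$ with $h(q,y)>2C_0$. By Northcott's theorem we have discarded $O(1)$ points, so \eqref{eq:goal} holds.

\emph{Step 3: non-constant points.} Suppose that $\Sigma$ is non-empty and that none of its points is constant. Then $u\geq1$. This time let $\mathcal I$ be the set of primes in $S'$ of residue characteristic zero, and let $I(y)\subset\mathcal I$ consist of those at which $q$ is regular and $y$ is not.

Let $\Gamma\subset\Spec B'_\QQ$ be the preimage of a general line $\tau\mapsto a+\tau b$ in $\Aff^u$, with $a,b\in\ZZ^u$. By Bertini's theorem, $\Gamma$ is a smooth geometrically connected curve over $K$. Since $\Sigma$ is finite, a general line also has the following properties.
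\begin{itemize}
\item Each $(q,y)$ restricts to a non-constant rational map on $\Gamma$.
\item Each tuple from $\Sigma$ which is not in $E$ stays outside $E$ at the generic point of $\Gamma$.
\item Each point of $\Gamma$ lies on at most one prime divisor which belongs to $\mathcal I$ or is a pole of some $(q,y)$. A coordinate has a pole at such a point exactly when it has a pole along that divisor.
\end{itemize}
For $\mathfrak p\in\mathcal I$, let $\mu(\mathfrak p)$ be the number of geometric points of $\Gamma$ on $V(\mathfrak p)$. Let $\deg y>0$ be the degree of $(1:q:y)$ on the smooth completion $\overline\Gamma$. Counting poles gives $\deg y\geq\mu(I(y))$.

Let $J$ and $\Sigma'$ be given by Lemma \ref{lem:spread}, and suppose that some tuple $(y_1,\ldots,y_m)$ from $\Sigma'$ is not in $E$. Let $t$ run through points of $\Gamma$ above $a+\tau b$, where $\tau\in\ZZ$ tends to infinity. These points have degree at most $r'$ over $\QQ$, and they are integral on $\Spec B'$ away from $n_0$. Let $h_\Gamma$ be a height of degree one on $\overline\Gamma$. Then $h_\Gamma(t)\to\infty$ and
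\[
h(q(t),y_i(t))=(\deg y_i+o(1))\,h_\Gamma(t).
\]

Exclude a finite set of rational primes, independent of $t$. At any remaining place where $q(t)$ is integral and some $y_i(t)$ is not, the point $t$ is congruent to one of the $\mu(J)$ points of $\Gamma$ on the divisors in $J$. The sum in \eqref{eq:height} for the specialized tuple is therefore at most $(\mu(J)+o(1))h_\Gamma(t)$. Dividing \eqref{eq:height} by $h_\Gamma(t)$ and passing to the limit, we get
\[
\min_i\deg y_i\leq\tfrac\eta2\,\mu(J)\leq\tfrac12\min_i\deg y_i .
\]
This is impossible. Hence \eqref{eq:goal} holds with $\Sigma''=\Sigma'$.

\emph{Step 4: lowering the dimension.} We may assume that $\Sigma''$ is non-empty. Let $j\geq1$ be minimal such that $G$ vanishes on $(\Sigma'')^j\times V_q^{m-j}$. Choose a geometric point of $(\Sigma'')^{j-1}\times V_q^{m-j+1}$ at which $G\neq0$, and fix all of its entries except the $j$-th. This gives a polynomial in $y$ of degree at most $\deg G$ which vanishes on $\Sigma''$ but not on $V_q$. By linear algebra there is such a polynomial with coefficients in $F'$.

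The pairs consisting of a point of $P$ and a polynomial of degree at most $\deg G$ which does not vanish on the corresponding fibre form an $F$-variety. Since $\psi$ is finite, the images of the zero sets form a closed family of subvarieties of $X$ over it, with fibres of dimension less than $n$. The induction hypothesis with $\epsilon/2$ gives $\#\psi(\Sigma'')\ll e^{\epsilon\#S/2}$. The fibres of $\psi$ have bounded size, so \eqref{eq:goal} yields $\#\Sigma\ll e^{\epsilon\#S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
A non-constant map $\Gm\to X$ sends the powers of $2$ to infinitely many points over a single finitely generated subring of $k$. Thus (1) implies (2). Theorem \ref{thm:count} with $P=\Spec F$ shows that (2) implies (4). Every finitely generated domain lies in a normal one, so (4) with $S=\emptyset$ implies (3). Clearly (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
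Assume that $X$ is arithmetically hyperbolic over $k$, and let $L\supset k$ be algebraically closed. As in the previous proof, every map $\Gm\to X$ is constant, and hence so is every map $\Gm\to X_L$. Choose a model $\cX\to\mathcal W$ of $\pi$ over a sufficiently large finitely generated ring $A\subset k$. Let $B\subset L$ be a finitely generated ring containing $A$.

Let $T$ be the spectrum of the $k$-subalgebra of $L$ generated by $B$, and fix $t\in T(k)$. Each point of $\cX(B)$ defines a morphism $f:T\to X$. The values $f(t)$ lie in $\cX(A')$, where $A'\subset k$ is the image of $B$ under $t$, and this set is finite. By \cite[Theorem~1.7]{JL}, only finitely many morphisms $T\to W$ take a given value at $t$. Hence $\cX(B)$ has finite image in $\mathcal W(B)$.

After localizing $B$, we may assume that it is normal and that the fibres of $\cX\to\mathcal W$ over these finitely many points are affine over $B$. Their generic fibres are groupless, so each has finitely many $B$-points by Theorem \ref{thm:count}.
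\end{proof}

\section{A Brody hyperbolic surface without uniform bounds}

As in Green's example of a Brody hyperbolic surface which is not Kobayashi hyperbolic \cite{Green}, we destroy the non-hyperbolic curves on an affine surface by deleting finitely many points.

\begin{proof}[Proof of Theorem \ref{thm:III}]
Let $a,b$ be the coordinates on $\Aff^2_\ZZ$ and put $z=ab(a-b)$. Let $\cX$ be the complement of the curve $z^2=1$ and of the six sections $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$.

(1) In characteristic zero, $z$ maps $\cX$ to the hyperbolic curve $\Aff^1\setminus\{\pm1\}$. The fibre over $0$ is a union of three twice-punctured affine lines. The other fibres are affine curves of genus one. So every entire curve is constant. Applying the Siegel--Lang theorem \cite{Lang} first to the base and then to the fibres shows that there are finitely many points over every finitely generated domain of characteristic zero.

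(2) Let $\Gamma\subset\Aff^2$ be the genus one curve $z=1$. For each $(a,b)\in\Gamma(\CC)$, the map $\tau\mapsto(a\tau,b\tau)$ satisfies $z=\tau^3$. It sends the curve $\{\tau^6\neq1\}$ into $\cX_\CC$, and it sends $0$ to the origin.

(3) Choose a number field $K$ with $\Gamma(K)$ infinite, and let $B=\OO_K[\tau]$. Given distinct points $(a_1,b_1),\ldots,(a_n,b_n)$ of $\Gamma(K)$, let $M$ be a positive integer which clears their denominators. At each of the points $(M^2a_i\tau,M^2b_i\tau)\in\Aff^2(B)$ we have $z=M^6\tau^3$. A prime ideal containing $z$ contains $M$ or $\tau$, and hence contains both coordinates. So these $n$ points avoid the six sections, and they belong to $\cX(B[1/(M^{12}\tau^6-1)])$. This ring is $B_{F,S}$, where $S$ is the set of height one primes containing $M^{12}\tau^6-1$. As this polynomial is primitive, $\#S\leq6$, whereas $n$ is arbitrary.
\end{proof}

\begin{thebibliography}{BCHM10}

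\bibitem[Abr97]{Abr} D.~Abramovich. Uniformity of stably integral points on elliptic curves. \emph{Invent. Math.} 127 (1997), 307--317.

\bibitem[ADT20]{ADT} K.~Ascher, K.~DeVleming and A.~Turchet. Hyperbolicity and uniformity of varieties of log general type. arXiv:1807.05946.

\bibitem[ALWZ21]{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.} 23 (2010), 405--468.

\bibitem[BJK]{vBJK} R.~van Bommel, A.~Javanpeykar and L.~Kamenova. Boundedness in families with applications to arithmetic hyperbolicity. arXiv:1907.11225.

\bibitem[CHM97]{CHM} L.~Caporaso, J.~Harris and B.~Mazur. Uniformity of rational points. \emph{J. Amer. Math. Soc.} 10 (1997), 1--35.

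\bibitem[Eve84]{Evertse} J.-H.~Evertse. On equations in $S$-units and the Thue--Mahler equation. \emph{Invent. Math.} 75 (1984),561--584.

\bibitem[Gon15]{Gongyo} Y.~Gongyo. Remarks on the non-vanishing conjecture. \emph{Adv. Stud. Pure Math.} 65 (2015), 107--116.

\bibitem[Gre77]{Green} M.~Green. The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $\PP_n$ and related results. \emph{Proc. Amer. Math. Soc.} 66 (1977), 109--113.

\bibitem[HMX14]{HMX} C.~Hacon, J.~McKernan and C.~Xu. ACC for log canonical thresholds. \emph{Ann. of Math.} 180 (2014), 523--571.

\bibitem[Ih02]{Ih} S.~Ih. Height uniformity for algebraic points on curves. \emph{Compositio Math.} 134 (2002), 35--57.

\bibitem[JLe]{JL} A.~Javanpeykar and A.~Levin. Urata's theorem in the logarithmic case and applications to integral points. arXiv preprint, 2020.

\bibitem[JLi]{JLitt} A.~Javanpeykar and D.~Litt. Integral points on algebraic subvarieties of period domains: from number fields to finitely generated fields. arXiv:1907.13536.

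\bibitem[KM99]{KM} S.~Keel and J.~McKernan. Rational curves on quasi-projective surfaces. \emph{Mem. Amer. Math. Soc.} 140 (1999), no.~669.

\bibitem[KY23]{KY} S.~Keel and T.~Y.~Yu. The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus. \emph{Ann. of Math.} 198 (2023), 419--536.

\bibitem[Kob98]{Kob} S.~Kobayashi. \emph{Hyperbolic complex spaces}. Springer, 1998.

\bibitem[Kol96]{KolRC} J.~Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[Kol13]{KolSing} J.~Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge University Press, 2013.

\bibitem[Kol23]{KolFam} J.~Koll\'ar. \emph{Families of varieties of general type}. Cambridge University Press, 2023.

\bibitem[KP17]{KP} S.~Kov\'acs and Zs.~Patakfalvi. Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension. \emph{J. Amer. Math. Soc.} 30 (2017), 959--1021.

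\bibitem[KS07]{KS} S.~Konyagin and K.~Soundararajan. Two $S$-unit equations with many solutions. \emph{J. Number Theory} 124 (2007), 193--199.

\bibitem[Lan60]{Lang} S.~Lang. Integral points on curves. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 6 (1960), 27--43.

\bibitem[Ope26]{OpenAI} OpenAI. Vojta's conjecture and strong Bombieri--Lang. Preprint, 11 December 2026.

\bibitem[Sil84]{Sil} J.~Silverman. Lower bounds for height functions. \emph{Duke Math. J.} 51 (1984), 395--403.

\bibitem[Voj98]{Vojta} P.~Vojta. A more general $abc$ conjecture. \emph{Int. Math. Res. Not.} 1998, no.~21, 1103--1116.

\bibitem[Xu26]{Xu} Z.~Xu. Free rational curves on singular Fano varieties. arXiv:2611.30137.

\end{thebibliography}

\end{document}
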